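\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\GO}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\rin}{r_{\rm in}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title{Curvature conditions for positivity of the Neumann--Poincar\'e operator and the spectrum of thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
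\maketitle

\begin{abstract}
We give conditions on the curvature of a convex boundary which exclude negative eigenvalues of the Neumann--Poincar\'e operator. In every dimension $d\ge3$, the operator is positive if each boundary point is touched by an inscribed ball of radius $1/H$, where $H$ is the sum of the principal curvatures at that point. The constant $1$ is optimal. In three dimensions we also prove two purely local criteria. The operator is positive if the ratio of the principal curvatures is at most $6/5$ at each point. On a convex surface of revolution it is nonnegative if the curvature of the meridian nowhere exceeds twice the other principal curvature. As an application we answer a question of Ando, Kang, Lee and Miyanishi on long thin domains: when a smooth, positively curved body is stretched along an axis, its spectrum converges to $[0,1/2]$ if and only if all cross sections are disks.
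\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P15 (primary), 31B10, 52A20 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, negative eigenvalue, curvature pinching, non-collapsing, Ahlfors--Weill reflection, thin domains}

\section{Introduction}

Let $\GO\subset\Rbb^d$ be a bounded Lipschitz domain with outward unit normal $\nu$. The Neumann--Poincar\'e (NP) operator on $\p\GO$ is
\beq
\Kcal_{\p\GO}[f](x)=\frac{1}{\omega_d}\,{\rm p.v.}\!\int_{\p\GO}\frac{(y-x)\cdot\nu(y)}{|x-y|^d}f(y)\,dS(y),\quad x\in\p\GO,
\eeq
where $\omega_d$ is the area of the unit sphere. It is self-adjoint on $H^{1/2}(\p\GO)$ for a suitable inner product \cite{KPS}, and its spectrum $\sigma(\Kcal_{\p\GO})$ lies in $[-1/2,1/2]$. We call $\Kcal_{\p\GO}$ \emph{positive} if $\la\Kcal_{\p\GO}[f],f\ra>0$ for all $f\ne0$. An eigenvalue $\lambda$ corresponds to a plasmon resonance at the relative permittivity $(2\lambda+1)/(2\lambda-1)$. So positivity means that all resonances occur at permittivities below $-1$.

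In the plane the spectrum, apart from $1/2$, is symmetric about $0$. In three dimensions the sign of the eigenvalues depends on the shape. They are positive on spheres and on prolate spheroids \cite{AA}, while a sufficiently flat oblate spheroid has a negative eigenvalue \cite{Ahner}. Miyanishi and Rozenblum \cite{MR} proved that a smooth surface has infinitely many negative eigenvalues if one of its principal curvatures is negative somewhere, and at most finitely many if both are positive everywhere. Their method is asymptotic and does not tell whether this finite number is zero.

The contrast between long and flat shapes was studied by Ando, Kang, Lee and Miyanishi \cite{AKLM}. They proved that the spectra of flatter and flatter domains fill up $[-1/2,1/2]$, whereas
\beq\label{fill}
\ol{\cup_{j=1}^\infty\sigma(\Kcal_{\p\GO_j})}=[0,1/2]
\eeq
if $\GO_j$ are prolate spheroids whose aspect ratios tend to infinity. They asked whether \eqref{fill} holds for other long domains, such as cylinder-like domains and prolate ellipsoids. The difficulty is to exclude negative eigenvalues, which for spheroids was done by explicit formulas.

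More generally, Rozenblum asked whether one can determine from the geometry of a strictly convex domain if it has a negative NP eigenvalue. This question is the subject of the recent paper of Goffeng, Helsing and Sundqvist \cite{GHS}. They show that flat faces and short chords produce negative spectrum. In the other direction, they prove by a Rellich identity that there is no negative eigenvalue if $\GO=\{F<0\}$ for some $F\in C^2(\Rbb^3)$ with bounded Hessian and regular value $0$ such that
\beq\label{balanced}
(\Delta F)I-2D^2F\ge0\quad\text{in }\Rbb^3 .
\eeq
This criterion requires one to find an auxiliary function on the whole space. The purpose of the present paper is to prove criteria which involve only the curvatures of $\p\GO$ and the balls inscribed in $\GO$.

We now state the results. Let $H(x)$ be the sum of the principal curvatures of $\p\GO$ at $x$, with the convention that they are positive on spheres. Let $\rin(x)$ be the radius of the largest ball in $\GO$ which touches $\p\GO$ at $x$.

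\begin{theorem}\label{thm:ball}
Let $\GO\subset\Rbb^d$, $d\ge3$, be a bounded convex domain with $C^2$ boundary, and let $0<\delta\le1$. If
\beq\label{noncollapse}
H(x)\,\rin(x)\ge\delta\quad\text{for all }x\in\p\GO,
\eeq
then
\beq\label{lower}
\sigma(\Kcal_{\p\GO})\subset\Big[-\frac{1-\delta}{2},\,\frac12\Big].
\eeq
If $\delta=1$, then $\Kcal_{\p\GO}$ is positive. For every $d\ge 3$ and every $\delta<1$ there is an ellipsoid which satisfies \eqref{noncollapse} and has a negative NP eigenvalue.
\end{theorem}

Condition \eqref{noncollapse} is known in geometric analysis as interior $\delta$-non-collapsing. It is preserved by the mean curvature flow \cite{Andrews}, so \eqref{lower} persists along the flow. By Blaschke's rolling theorem, it holds with $\delta=1$ if all principal curvatures lie in a fixed interval $[a,(d-1)a]$, $a>0$. For ellipsoids in $\Rbb^3$ the case $\delta=1$ recovers the condition obtained in \cite{GHS}.

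The radius $\rin(x)$ depends on the whole domain. In the next two theorems the hypothesis only compares the two principal curvatures at the same point, so the size of the curvature may vary by an arbitrarily large factor over the surface.

\begin{theorem}\label{thm:pinch}
Let $\GO\subset\Rbb^3$ be a bounded convex domain with $C^2$ boundary. If the principal curvatures satisfy
\beq\label{pinch}
0<\kappa_{\max}(x)\le\tfrac65\,\kappa_{\min}(x)\quad\text{for all }x\in\p\GO,
\eeq
then $\Kcal_{\p\GO}$ is positive.
\end{theorem}

On a surface of revolution we denote by $\kappa_m$ and $\kappa_p$ the principal curvatures in the directions of the meridians and the parallels.

\begin{theorem}\label{thm:rev}
Let $\GO\subset\Rbb^3$ be a bounded convex domain of revolution with $C^2$ boundary. If
\beq\label{rev}
\kappa_m\le2\kappa_p\quad\text{on }\p\GO,
\eeq
then $\sigma(\Kcal_{\p\GO})\subset[0,1/2]$.
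\end{theorem}

These conditions are sufficient, not necessary, and we do not claim that the constants $6/5$ and $2$ are optimal. Neither can be replaced by a number larger than $R_*^2\approx3.30$. Here $R_*\approx1.815$ is the aspect ratio beyond which the axial dipole eigenvalue of an oblate spheroid is negative (see \cite{GHS}).

We then turn to long domains. For $\GO\subset\Rbb^3$ and $R>0$ let
$$
\GO_R:=\{(x_1,x_2,Rx_3):x\in\GO\}.
$$
By a \emph{section} of $\GO$ we mean a nonempty intersection of $\GO$ with a plane $x_3={\rm const}$. The following theorem answers the question of \cite{AKLM}.

\begin{theorem}\label{thm:thin}
Let $\GO\subset\Rbb^3$ be a bounded convex domain with $C^\infty$ boundary of positive Gaussian curvature.
\begin{itemize}
\item[{\rm (i)}] If every section of $\GO$ is a disk, then $\sigma(\Kcal_{\p\GO_R})\to[0,1/2]$ in the Hausdorff distance as $R\to\infty$.
\item[{\rm (ii)}] If some section is not a disk, then $\limsup_{R\to\infty}\min\sigma(\Kcal_{\p\GO_R})<0$.
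\item[{\rm (iii)}] If $\GO$ is invariant under rotations about the $x_3$-axis, then there is $R_0$ such that \eqref{fill} holds for $\GO_j=\GO_{R_j}$ whenever $R_0\le R_j\to\infty$.
\end{itemize}
\end{theorem}

In particular, \eqref{fill} fails for long ellipsoids with a fixed non-circular section. It holds for circular cylinders of increasing length closed by hemispheres, or by any caps for which Theorem \ref{thm:rev} applies (Remark \ref{rem:caps}).

Theorems \ref{thm:ball}--\ref{thm:rev} are proved by constructing a reflection from $\GO$ into its exterior with controlled effect on Dirichlet integrals. Estimating NP eigenvalues by reflections goes back to Ahlfors \cite{Ahlfors}. Local reflections are a standard tool for equations with sign-changing coefficients \cite{BCC}, and Nguyen \cite{Nguyen} used strict convexity to obtain a favourable reflection near the boundary in dimensions $d\ge3$. To exclude all negative eigenvalues we need a reflection defined on the whole domain. We use a higher dimensional form of the Ahlfors--Weill reflection \cite{AW} (compare \cite{CDO}), which is generated by a concave function $\rho$ on $\GO$. For Theorem \ref{thm:ball}, $1/\rho$ is the density of the Kulkarni--Pinkall metric \cite{KP}. For Theorem \ref{thm:pinch}, $-\rho$ is the Legendre transform of a hyperbolic Poisson integral of the support function. For Theorem \ref{thm:rev} we reflect along normal geodesics of the hyperbolic plane, in the spirit of Epstein \cite{Epstein}. The new point is that in each case the curvature condition on $\p\GO$ implies the required inequality for the reflection at every interior point.

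Section \ref{sec:2} contains the comparison of energies. Theorems \ref{thm:ball}, \ref{thm:pinch}, \ref{thm:rev} and \ref{thm:thin} are proved in Sections \ref{sec:3}, \ref{sec:4}, \ref{sec:5} and \ref{sec:6}, respectively. We write $\|M\|$ for the operator norm of a matrix and $M^\circ$ for its trace-free part.

\section{Comparison of energies by reflection}\label{sec:2}

\subsection{The NP operator and Dirichlet integrals}

Let $d\ge3$ and $\GO^e:=\Rbb^d\setminus\ol\GO$. Let $\Dcal$ be the completion of $C_c^\infty(\Rbb^d)$ in the norm $\|\nabla u\|_2$. For $f\in H^{1/2}(\p\GO)$ let $u_f\in\Dcal$ be the function with trace $f$ which is harmonic off $\p\GO$, and set
$$
E_i(f):=\int_\GO|\nabla u_f|^2,\qquad E_e(f):=\int_{\GO^e}|\nabla u_f|^2 .
$$
Each of these is the smallest Dirichlet integral of an extension of $f$ to the respective side. The inner product which symmetrizes the NP operator satisfies
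\beq\label{energy}
\la f,f\ra=E_i(f)+E_e(f),\qquad \la\Kcal_{\p\GO}[f],f\ra=\tfrac12\big(E_e(f)-E_i(f)\big)
\eeq
(see \cite{KPS}). Consequently, for $\epsilon>0$,
\beq\label{specbound}
E_e\ge\epsilon E_i\quad\Longrightarrow\quad\sigma(\Kcal_{\p\GO})\subset\Big[\frac{\epsilon-1}{2(\epsilon+1)},\,\frac12\Big].
\eeq

\subsection{The reflection generated by a concave function}

\begin{prop}\label{prop:refl}
Let $\GO$ be a bounded convex domain. Let $\rho\in C(\ol\GO)\cap C^{1,1}_{\rm loc}(\GO)$ be concave, positive in $\GO$ and zero on $\p\GO$. On $U:=\{y\in\GO:\nabla\rho(y)\ne0\}$ define
\beq\label{Mdef}
M:=I-\frac{2\rho}{|\nabla\rho|^2}D^2\rho .
\eeq
If for some $\epsilon>0$
\beq\label{Mcond}
\det M\ge\epsilon\|M\|^2\quad\text{a.e. in }U,
\eeq
then $E_e\ge\epsilon E_i$. If $\epsilon=1$ and \eqref{Mcond} is strict on a set of positive measure, then $\Kcal_{\p\GO}$ is positive.
\end{prop}

\begin{proof}
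Consider the locally Lipschitz map
$$
\Phi(y):=y-\frac{2\rho(y)\nabla\rho(y)}{|\nabla\rho(y)|^2},\quad y\in U.
$$
Let $z=\Phi(y)$ and $a=\rho(y)/|y-z|^2$. The strictly concave function $\rho-a|\cdot-z|^2$ vanishes at $y$ together with its gradient. Hence $\rho(x)<a|x-z|^2$ for all $x\in\ol\GO\setminus\{y\}$. It follows that $z\notin\ol\GO$, and that $y$ is the unique maximum point of $\rho/|\cdot-z|^2$. Thus $\Phi$ maps $U$ injectively into $\GO^e$.

Concavity gives $|\nabla\rho(y)|\ge(\max\rho-\rho(y))/{\rm diam}\,\GO$. So $\Phi$ extends continuously to $\p\GO$ as the identity. The set $\GO\setminus U$, on which $\rho$ is maximal, is compact, and $|\Phi(y)|\to\infty$ as $y$ approaches it. With $n=\nabla\rho/|\nabla\rho|$, differentiation gives
$$
D\Phi=(I-2n\otimes n)M\quad\text{a.e.}
$$
Since $M\ge I$ and $I-2n\otimes n$ is orthogonal, we have $\|D\Phi\|=\|M\|$ and $|\det D\Phi|=\det M\ge1$.

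Let $u\in C_c^\infty(\Rbb^d)$. Define $v=u\circ\Phi$ on $U$ and $v=0$ on $\GO\setminus U$. Then $v$ vanishes near $\GO\setminus U$, is locally Lipschitz in $\GO$, is continuous on $\ol\GO$, and equals $u$ on $\p\GO$. By the change of variables formula,
\beq\label{change}
E_i(u|_{\p\GO})\le\int_\GO|\nabla v|^2\le\int_{\Phi(U)}\Big(\frac{\|D\Phi\|^2}{|\det D\Phi|}\circ\Phi^{-1}\Big)|\nabla u|^2\le\frac1\epsilon\int_{\GO^e}|\nabla u|^2 .
\eeq
Letting $u\to u_f$ in $\Dcal$, we obtain $\epsilon E_i(f)\le E_e(f)$.

Under the last hypothesis, the weight in the third member of \eqref{change} is at most $1$, and is less than $1$ on a set of positive measure. If $E_i(f)=E_e(f)$, then $\nabla u_f$ vanishes a.e. on that set. Since $u_f$ is harmonic in the connected set $\GO^e$ and decays at infinity, $f=0$.
\end{proof}

\begin{remark}\label{rem:GHS}\rm
Let $k_1\le\dots\le k_d$ be the eigenvalues of $-D^2\rho$ and $\tau=2\rho/|\nabla\rho|^2$. For $\epsilon=1$, \eqref{Mcond} reads
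$$
\prod_{i<d}(1+\tau k_i)\ge1+\tau k_d.
$$
This holds if $k_d\le k_1+\dots+k_{d-1}$. For $d=3$ the latter is the inequality \eqref{balanced} for $F=-\rho$, which forces $F$ to be convex. So Proposition \ref{prop:refl} contains the criterion of \cite{GHS}, and shows that \eqref{balanced} is needed only inside $\GO$.
\end{remark}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:3}

\subsection{The envelope of the inscribed balls}

Let $\Qcal$ be the space of polynomials $p$ on $\Rbb^d$ with $D^2p=-\mu_pI$ for some $\mu_p\in\Rbb$. For $p,q\in\Qcal$ the function
\beq\label{bracket}
[p,q]:=\nabla p\cdot\nabla q+\mu_pq+\mu_qp
\eeq
has zero gradient. So it is a constant, which can be evaluated at any point. To the open ball $B$ with center $x_0$ and radius $r$ we associate
$$
q_B(x):=\frac{r^2-|x-x_0|^2}{2r}.
$$
The functions $q_B$ are exactly the $q\in\Qcal$ with $\mu_q>0$ and $[q,q]=1$, and $\mu_{q_B}=1/r$. Following \cite{KP}, define
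\beq\label{KPdef}
\rho(y):=\sup\{q_B(y):y\in B\subset\GO\},\quad y\in\GO .
\eeq
Then $0<\rho\le\dist(\cdot,\p\GO)$. The properties in the next lemma are essentially those established in \cite{KP}. We include a proof since we need them in a precise form.

\begin{lemma}\label{lem:KP}
For each $y\in\GO$ the supremum in \eqref{KPdef} is attained by a unique ball $B_y$. Write $q_y=q_{B_y}$, and let $1/\mu(y)$ be the radius of $B_y$. There are finitely many points $x_j\in\p B_y\cap\p\GO$ and numbers $a_j>0$ such that
\beq\label{repr}
p(y)=\sum_ja_jp(x_j)+\rho(y)\,[p,q_y]\quad\text{for all }p\in\Qcal .
\eeq
Moreover, $\rho\in C^{1,1}_{\rm loc}(\GO)$, $\nabla\rho(y)=\nabla q_y(y)$, and
\beq\label{eikonal}
|\nabla\rho|^2=1-2\mu\rho .
\eeq
\end{lemma}

\begin{proof}
Let $\xi=\iota_y(x):=(x-y)/|x-y|^2$. For $p\in\Qcal$ we have
\beq\label{inv}
\frac{p(x)}{|x-y|^2}=p(y)|\xi|^2+\nabla p(y)\cdot\xi-\frac{\mu_p}{2}.
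\eeq
The set $K_y:=\iota_y(\Rbb^d\setminus\GO)\cup\{0\}$ is compact and contains a neighborhood of $0$. By \eqref{inv}, the balls $B$ with $y\in B\subset\GO$ correspond bijectively to the closed balls containing $K_y$. The one corresponding to $B$ has radius $1/(2q_B(y))$ and center $-\nabla q_B(y)/(2q_B(y))$.

The smallest closed ball containing $K_y$ is unique, and its center is a convex combination $\sum m_j\xi_j$, $m_j>0$, of points $\xi_j\in K_y$ on its boundary. This gives $B_y$, and $\xi_j=\iota_y(x_j)$ with $x_j\in\p B_y\cap\p\GO$. Since $|\nabla q_y(y)|^2=1-2\mu\rho$, we have
$$
\sum m_j\xi_j=-\frac{\nabla q_y(y)}{2\rho},\qquad\sum m_j|\xi_j|^2=\frac{1+|\nabla q_y(y)|^2}{4\rho^2}=\frac{1-\mu\rho}{2\rho^2}.
$$
Evaluate \eqref{inv} at $x_j$, multiply by $2\rho^2m_j$ and sum. This yields \eqref{repr} with $a_j=2\rho^2m_j/|x_j-y|^2$.

Keep $x_j$ and $m_j$ fixed and let
$$
V(y'):=\sum m_j|\iota_{y'}(x_j)|^2-\Big|\sum m_j\iota_{y'}(x_j)\Big|^2.
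$$
The squared radius of any ball containing $K_{y'}$ is at least this variance. Hence $q_y\le\rho\le(4V)^{-1/2}$ near $y$, with equalities at $y$. The size of this neighborhood and the $C^2$ norms of both bounds in it are controlled uniformly for $y$ in a compact subset of $\GO$. So $\rho$ is locally semiconvex and semiconcave, hence $C^{1,1}_{\rm loc}$, and $\nabla\rho(y)=\nabla q_y(y)$. This also gives \eqref{eikonal}.
\end{proof}

Taking $p=1$ and $p=|\cdot-y|^2$ in \eqref{repr}, we find
\beq\label{moments}
a:=\sum a_j=1-\mu\rho\ge\tfrac12,\qquad\sum a_j|x_j-y|^2=2\rho^2 .
\eeq
A larger inscribed ball touching $\p\GO$ at $x_j$ would give a larger value in \eqref{KPdef}. So $\rin(x_j)=1/\mu$. Let $S_j$ be the shape operator of $\p\GO$ at $x_j$, and set $G_j:=I-S_j/\mu$ on the tangent space. Since $B_y\subset\GO$, $\GO$ is convex, and \eqref{noncollapse} holds, we have
\beq\label{Gj}
0\le G_j\le I,\qquad\tr G_j\le d-1-\delta .
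\eeq

\subsection{The Hessian of the envelope}

The following lemma carries \eqref{Gj} from the boundary to the interior. Set
$$
c:=\frac{1-\mu\rho}{\mu\rho}\ge1.
$$

\begin{lemma}\label{lem:Hess}
At almost every $y\in\GO$, the matrix $N:=D^2\rho+\mu I$ is nonnegative and has rank $l\le d-1$. Its nonzero eigenvalues $n_1,\dots,n_l$ satisfy
\beq\label{nbound}
\rho\,n_i\le\frac{g_i}{c+g_i}
\eeq
for some $g_i\in(0,1]$ with $\sum g_i\le d-1-\delta$. If $S_j$ is positive definite for some $j$, then $g_i<1$ for all $i$.
\end{lemma}

\begin{proof}
Let $y$ be a point where $\nabla\rho$ is differentiable. Since $\rho-q_y$ has a minimum at $y$, we have $N\ge0$. By Lemma \ref{lem:KP},
$$
q_{y'}(x)=\rho(y')+\nabla\rho(y')\cdot(x-y')-\tfrac12\mu(y')|x-y'|^2,
$$
and $\mu$ is given by \eqref{eikonal}. So the map $y'\mapsto q_{y'}\in\Qcal$ is differentiable at $y$. Let $p_e\in\Qcal$ be its derivative in the direction $e\in\Rbb^d$. The formula for $q_{y'}$ and the identity $[q_{y'},q_{y'}]=1$ give
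\beq\label{pe}
p_e(y)=0,\quad\nabla p_e(y)=Ne,\quad[p_e,p_e]=|Ne|^2,\quad[p_e,q_y]=0 .
\eeq
As $t\to0$, they also give
\begin{align*}
q_{y+te}(y)-q_y(y)&=-\tfrac12t^2\,e\cdot Ne+o(t^2),\\
[q_{y+te}-q_y,q_y]&=-\tfrac12[q_{y+te}-q_y,q_{y+te}-q_y]=-\tfrac12t^2|Ne|^2+o(t^2).
\end{align*}
Applying \eqref{repr} to $p=q_{y+te}-q_y$, we obtain
\beq\label{second}
e\cdot Ne-\rho|Ne|^2=-\frac{2}{t^2}\sum_ja_j\,q_{y+te}(x_j)+o(1).
\eeq

Each $q_{y+te}(x_j)$ is nonpositive, because $x_j\notin\GO$. By \eqref{second} each is $O(t^2)$, and therefore $p_e(x_j)=0$. We now evaluate the two brackets in \eqref{pe} at $x_j$, where $q_y=0$ and $\nabla q_y=-\nu$. We find that $\nabla p_e(x_j)$ is tangent to $\p\GO$ and has length $|Ne|$. Hence
$$
W_j:Ne\mapsto\nabla p_e(x_j)
$$
is a well-defined linear isometry from the range of $N$ into the tangent space at $x_j$. In particular, $l\le d-1$.

Next we move the contact points. Let $x_j(t)$ be a $C^2$ curve on $\p\GO$ with $x_j(0)=x_j$ and $x_j'(0)=\xi_j$. Then $q_y(x_j(t))=-\frac12\mu t^2\,\xi_j\cdot G_j\xi_j+o(t^2)$, and so
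$$
0\ge q_{y+te}(x_j(t))=q_{y+te}(x_j)+t^2\Big(\nabla p_e(x_j)\cdot\xi_j-\frac\mu2\,\xi_j\cdot G_j\xi_j\Big)+o(t^2).
$$
Inserting this in \eqref{second} yields
\beq\label{third}
e\cdot Ne-\rho|Ne|^2\ge\sum_ja_j\big(2\,W_jNe\cdot\xi_j-\mu\,\xi_j\cdot G_j\xi_j\big).
\eeq

Let $e_1,\dots,e_l$ be orthonormal eigenvectors of $N$ for the eigenvalues $n_1,\dots,n_l$, and define
$$
g_i:=\frac1a\sum_ja_j\,W_je_i\cdot G_jW_je_i .
$$
By \eqref{Gj}, $0\le g_i\le1$ and $\sum g_i\le d-1-\delta$. Also $g_i<1$ if some $S_j$ is positive definite. Taking $e=e_i$ and $\xi_j=sW_je_i$ in \eqref{third}, we get
$$
n_i-\rho n_i^2\ge a(2n_is-\mu g_is^2)\quad\text{for all }s\in\Rbb .
$$
This forces $g_i>0$. The choice $s=n_i/(\mu g_i)$ gives $1\ge\rho n_i(1+c/g_i)$, which is \eqref{nbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}

By \eqref{nbound}, $\rho n_i\le1/(c+1)=\mu\rho$. Thus $D^2\rho\le0$ a.e., and $\rho$ is concave. At a point of $U$ we have $c>1$, and \eqref{eikonal} gives
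\beq\label{Mw}
M=w(I-2\rho N),\qquad w:=\frac{1}{|\nabla\rho|^2}=\frac{c+1}{c-1}.
\eeq
The function $\psi(g):=\log\frac{c+g}{c-g}$ is increasing and strictly convex on $[0,1]$, with $\psi(0)=0$ and $\psi(1)=\log w$. By \eqref{nbound}, $e^{-\psi(g_i)}\le1-2\rho n_i\le1$. Since $N$ has a nontrivial kernel, $\|M\|=w$. Hence
\beq\label{ratio}
\frac{\det M}{\|M\|^2}=w^{d-2}\prod_{i=1}^l(1-2\rho n_i)\ge\exp\Big((d-2)\psi(1)-\sum_{i=1}^l\psi(g_i)\Big).
\eeq
By convexity, the maximum of $\sum\psi(g_i)$ over $g\in[0,1]^{d-1}$ with $\sum g_i\le d-1-\delta$ is attained at $(1,\dots,1,1-\delta)$. Therefore
$$
\frac{\det M}{\|M\|^2}\ge e^{-\psi(1-\delta)}=\frac{c-1+\delta}{c+1-\delta}\ge\frac{\delta}{2-\delta}.
$$
Proposition \ref{prop:refl} and \eqref{specbound} with $\epsilon=\delta/(2-\delta)$ prove \eqref{lower}.

Let $\delta=1$. Choose $x_*\in\p\GO$ at which all principal curvatures are positive, for instance a point farthest from the origin. By \eqref{moments}, some contact point $x_j$ lies within distance $2\rho(y)$ of $y$. So for $y$ near $x_*$ some $S_j$ is positive definite, and all $g_i$ lie in $(0,1)$. Then $\psi(g_i)<g_i\psi(1)$, and the right-hand side of \eqref{ratio} is larger than $1$. By Proposition \ref{prop:refl}, $\Kcal_{\p\GO}$ is positive.

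It remains to prove sharpness. Let $\GO=\{x\cdot Ax<1\}$, where $A$ is positive definite. For $x,x'\in\p\GO$ we have
$$
2(x-x')\cdot Ax=(x-x')\cdot A(x-x')\le\|A\|\,|x-x'|^2.
$$
Hence $\rin(x)\ge|Ax|/\|A\|$. Since $H=(\tr A-\nu\cdot A\nu)/|Ax|$, we obtain
$$
H\rin\ge\frac{\tr A-\|A\|}{\|A\|}.
$$
Given $\delta<1$, let $b=\delta^{-1/2}>1$ and take the semi-axes $(R,\dots,R,b,1)$ with $R\ge b$. Then \eqref{noncollapse} holds. The classical formula for the Newtonian potential of an ellipsoid shows that $x_d$ is an eigenfunction of $\Kcal_{\p\GO}$. Its eigenvalue is $1/2$ minus the depolarization factor
$$
\frac{R^{d-2}b}{2}\int_0^\infty\frac{ds}{(1+s)^{3/2}(b^2+s)^{1/2}(R^2+s)^{(d-2)/2}}.
$$
As $R\to\infty$, this factor tends to $b/(b+1)>1/2$. So the eigenvalue is negative for large $R$. \qed

\section{Proof of Theorem \ref{thm:pinch}}\label{sec:4}

\subsection{A Poisson integral of the support function}

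Let $h(p)=\max_{x\in\ol\GO}x\cdot p$. This function is $C^2$ on $\Rbb^3\setminus\{0\}$. For $\omega\in S^2$, $\nabla h(\omega)$ is the point of $\p\GO$ with normal $\omega$. The matrix $D^2h(\omega)$ annihilates $\omega$, and its eigenvalues on $\omega^\perp$ are the principal radii $\ell_1,\ell_2$ at that point. Let $\Delta_S$ be the Laplacian on $S^2$, and put $\ell:=(\ell_1+\ell_2)/2=h+\frac12\Delta_Sh$. Then \eqref{pinch} is equivalent to
\beq\label{pinch2}
\tfrac12|\ell_1-\ell_2|\le\tfrac1{11}\,\ell .
\eeq

Let $d\omega$ be the normalized area measure on $S^2$, and let $P(p,\omega)=(1-|p|^2)/|p-\omega|^2$. For $|p|<1$ define
$$
\varphi(p):=\frac{1-|p|^2}{2}\int_{S^2}h(\omega)P(p,\omega)^3\,d\omega,\qquad L(p):=\int_{S^2}\ell(\omega)P(p,\omega)^2\,d\omega>0 .
$$
Write $a=1-|p|^2$ and $K=aP^3$. Direct differentiation shows that
$$
K-p\cdot\nabla_pK=\frac a6\,\Delta_pK=a\Big(1+\frac12\Delta_S\Big)P^2,
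$$
all three expressions being equal to $4(1+|p|^2)P^3-3aP^4$. Hence
\beq\label{phiL}
\varphi-p\cdot\nabla\varphi=\tfrac12(1-|p|^2)L,\qquad\Delta\varphi=3L .
\eeq

To study $\varphi$ we pass to the upper half space. For $X=(u,z)\in\mathbb C\times[0,\infty)$ let
$$
\Lambda(X):=\frac{2}{|u|^2+(1+z)^2},\qquad\Theta(X):=\Lambda(X)\Big(u,\frac{1-|X|^2}{2}\Big).
$$
Then $\Theta$ is a M\"obius map of the half space onto the unit ball, with conformal factor $\Lambda$. It satisfies
$$
1-|\Theta(X)|^2=2z\Lambda(X),\qquad|\Theta(X)-\Theta(Y)|^2=\Lambda(X)\Lambda(Y)|X-Y|^2 .
$$
Put
$$
g(u):=h\Big(u,\frac{1-|u|^2}{2}\Big),\qquad k(y):=\frac{2}{\pi(1+|y|^2)^3},\qquad u,y\in\mathbb C.
$$
The substitution $\omega=\Theta(u+zy,0)$ gives
\beq\label{Gdef}
\varphi\circ\Theta=\Lambda G,\qquad G(u,z):=\int_{\mathbb C}g(u+zy)k(y)\,dy,
\eeq
and
\beq\label{Lflat}
L(\Theta(u,z))=\frac12\int_{\mathbb C}\ell\big(\Theta(u+zy,0)\big)(1+|y|^2)k(y)\,dy .
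\eeq

Write the Hessian of $g$ as the quadratic form $m|\xi|^2+\re(\gamma\xi^2)$, $\xi\in\mathbb C$, where $m$ is real and $\gamma$ is complex. We have $(u,\frac{1-|u|^2}{2})=\Theta(u,0)/\Lambda(u,0)$, and $D^2h$ is homogeneous of degree $-1$. So the chain rule shows that $D^2g+(\p_3h)I$ has the eigenvalues $\Lambda(u,0)\ell_1$ and $\Lambda(u,0)\ell_2$. In particular, $D^2g$ is bounded, and by \eqref{pinch2}
\beq\label{gamma}
|\gamma(u)|\le\frac{2}{1+|u|^2}\cdot\frac{\ell(\Theta(u,0))}{11}.
\eeq

Since $\int k=1$ and $\int|y|^2k<\infty$, the function $G$ is $C^2$ up to $z=0$, where it equals $g$. The construction of $\varphi$ commutes with rotations. So $\varphi$ is $C^1$ on the closed unit ball and $\varphi=h$ on $S^2$. By \eqref{phiL}, the radial derivatives of $\varphi$ and $h$ also agree on $S^2$. Thus
\beq\label{bdry}
\nabla\varphi=\nabla h\quad\text{on }S^2 .
\eeq

\subsection{The Hessian of the Poisson integral}

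\begin{lemma}\label{lem:tracefree}
Let $|p|<1$ and $z=(1-|p|)/(1+|p|)$. Then
\beq\label{beta}
\|(D^2\varphi(p))^\circ\|\le\beta(z)L(p),\qquad\beta(z):=\frac{2(1+z)^2}{11}\max\Big\{\frac43,\frac{2}{1+z^2}\Big\}.
\eeq
\end{lemma}

\begin{proof}
After a rotation we may assume that $p=\Theta(0,z)$. Let $\Qcal$ be as in Section \ref{sec:3}. Since $1/\Lambda$, the components of $\Theta/\Lambda$, and $|\Theta|^2/\Lambda$ belong to $\Qcal$, the map $q\mapsto(q\circ\Theta)/\Lambda$ preserves $\Qcal$. Subtracting from $\varphi$ its first order Taylor polynomial at $p$ therefore changes neither $(D^2\varphi)^\circ$ nor $(D^2G)^\circ$. After this subtraction, $D^2G=\Lambda^{-1}(D\Theta)^TD^2\varphi\,D\Theta$ at $(0,z)$. Hence
\beq\label{covariance}
\|(D^2\varphi(p))^\circ\|=\frac{(1+z)^2}{2}\,\|(D^2G(0,z))^\circ\| .
\eeq

In the rest of the proof, $m$ and $\gamma$ are evaluated at $zy$, and $\la\cdot\ra$ denotes integration against $k(y)dy$. For a unit vector $e=(v,\zeta)\in\mathbb C\times\Rbb$, \eqref{Gdef} gives
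\beq\label{D2G}
e\cdot D^2G(0,z)e=\big\la m|v+\zeta y|^2+\re\big(\gamma(v+\zeta y)^2\big)\big\ra .
\eeq
Because $m$ and $\gamma$ come from a Hessian, they satisfy
\beq\label{null}
\la my\ra=\ol{\la\gamma y\ra},\qquad\la m|y|^2\ra=\la m\ra+2\re\la\gamma y^2\ra .
\eeq
Indeed, the derivative of $\nabla g$ along a circle $|y|={\rm const}$ is a multiple of $my-\ol{\gamma y}$, and it has mean zero. This gives the first identity. For the second, let $\bar g(s)$ be the mean of $z^{-2}g(zy)$ over $|y|=s$. The means of $m$ and $\re(\gamma y^2)/s^2$ over this circle are $\frac12(\bar g''+\bar g'/s)$ and $\frac12(\bar g''-\bar g'/s)$. So
$$
\big\la m(|y|^2-1)-2\re(\gamma y^2)\big\ra=-2\int_0^\infty\Big(\frac{s\,\bar g'(s)}{(1+s^2)^2}\Big)'ds=0 .
$$

By \eqref{null}, the right-hand side of \eqref{D2G} equals $\la m\ra+\re\la\gamma(v^2+4\zeta vy+3\zeta^2y^2)\ra$. Removing the trace, we obtain
\beq\label{tf}
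e\cdot(D^2G(0,z))^\circ e=\re\la\gamma Q\ra,\qquad Q:=v^2+4\zeta vy+(3\zeta^2-1)y^2 .
\eeq
The function $m$ has disappeared from this formula.

With $b=|v|^2\in[0,1]$ we have $|Q|\le b+4\sqrt{b(1-b)}\,|y|+|2-3b|\,|y|^2$. Moreover,
$$
\big(\tfrac43-b\big)\big(2-|2-3b|\big)\ge4b(1-b).
$$
For $b\le2/3$ this reads $4b-3b^2\ge4b-4b^2$, and for $b\ge2/3$ it reads $21b^2-36b+16\ge0$. Consequently,
$$
|Q|\le\frac43+2|y|^2\le\max\Big\{\frac43,\frac2{1+z^2}\Big\}(1+|y|^2)(1+z^2|y|^2).
$$
Combining this with \eqref{gamma} at $u=zy$ and with \eqref{Lflat}, we get
$$
|\la\gamma Q\ra|\le\frac4{11}\max\Big\{\frac43,\frac2{1+z^2}\Big\}L(p).
$$
Now \eqref{beta} follows from \eqref{covariance} and \eqref{tf}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pinch}}

Let $b_1\ge b_2\ge b_3=1-\theta$ be the eigenvalues of $D^2\varphi(p)/L(p)$. By \eqref{phiL} their sum is $3$, and by Lemma \ref{lem:tracefree}
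$$
0\le\theta\le\beta(z)\le\tfrac{32}{33}.
$$
So $D^2\varphi$ is positive definite, and $\nabla\varphi$ is injective on the closed unit ball. By \eqref{bdry} it maps $S^2$ onto $\p\GO$. Hence it is a homeomorphism of the closed ball onto $\ol\GO$, and a diffeomorphism in the interior. Define
$$
\rho(\nabla\varphi(p)):=\varphi(p)-p\cdot\nabla\varphi(p)=\tfrac12(1-|p|^2)L(p).
$$
Then $\rho$ is continuous on $\ol\GO$, positive in $\GO$ and zero on $\p\GO$. Moreover, $\nabla\rho=-p$ and $D^2\rho=-(D^2\varphi)^{-1}$, so $\rho$ is concave. For $p\ne0$, that is, for $0<z<1$, the matrix \eqref{Mdef} has the eigenvalues $1+\tau/b_i$, where
$$
\tau:=\frac{1-|p|^2}{|p|^2}=\frac{4z}{(1-z)^2}.
$$
Thus $\det M>\|M\|^2$ if and only if $b_3(b_1+b_2+\tau)>b_1b_2$. Since $b_1+b_2=2+\theta$ and $b_1b_2\le(1+\theta/2)^2$, it suffices to prove that
\beq\label{final}
(1-\theta)\tau>\tfrac14(5\theta-2)(\theta+2).
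\eeq

Suppose first that $z\le3/4$. We use $\theta\le\beta(z)\le(4+8z)/11$. Since $7-8z>7(1-z)^2$, the left-hand side of \eqref{final} is larger than $28z/11$. The right-hand side is either nonpositive or at most
$$
\tfrac34(5\theta-2)\le\frac{30z-3/2}{11}\le\frac{28z}{11}.
$$
Suppose next that $z\ge3/4$. Then $\beta(z)=8(1+z)^2/33$, so $1-\theta>8(1-z)(3+z)/33$. The left-hand side of \eqref{final} is then larger than $32z(3+z)/(33(1-z))>10$, while the right-hand side is less than $9/4$.

Thus \eqref{final} holds, and Proposition \ref{prop:refl} shows that $\Kcal_{\p\GO}$ is positive. \qed

\section{Proof of Theorem \ref{thm:rev}}\label{sec:5}

Let $(r,\vartheta,x_3)$ be cylindrical coordinates about the axis $A$ of $\GO$. We equip the half plane $\Pi=\{(r,x_3):r>0\}$ with the hyperbolic metric $r^{-2}(dr^2+dx_3^2)$. The meridian $\Gamma\subset\Pi$ of $\p\GO$ is a $C^2$ curve of infinite hyperbolic length in both directions. Let $s\in\Rbb$ be its hyperbolic arclength, and let $\nu_r\in[0,1]$ be the radial component of $\nu$, so that $\kappa_p=\nu_r/r$. Up to sign, the hyperbolic geodesic curvature of $\Gamma$ is
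$$
k:=\nu_r-r\kappa_m=r(\kappa_p-\kappa_m).
$$
Since $0\le\kappa_m\le2\kappa_p$, we have
\beq\label{knu}
|k|\le\nu_r\le1 .
\eeq

Let $(s,t)$ denote the point at signed distance $t$ on the hyperbolic geodesic normal to $\Gamma$ at $\Gamma(s)$, with $t>0$ in the inward direction. This defines a $C^1$ map $\Rbb^2\to\Pi$, which pulls the hyperbolic metric back to
$$
dt^2+J(s,t)^2ds^2,\qquad J(s,t)=\cosh t+k(s)\sinh t .
$$
By \eqref{knu}, $J\ge e^{-|t|}$. So the map is a local diffeomorphism and the pulled-back metric is complete. It is therefore a covering, and hence a diffeomorphism onto $\Pi$. The set $\{t>0\}$ corresponds to $\GO$.

Along a unit speed hyperbolic geodesic the function $1/r$ satisfies $(1/r)''=1/r$. Hence
$$
r(s,t)=\frac{r(s,0)}{\cosh t+\nu_r(s)\sinh t}.
$$
The Euclidean metric on $\Rbb^3\setminus A$ is $r^2(dt^2+J^2ds^2+d\vartheta^2)$. The map
$$
\Phi(s,t,\vartheta):=(s,-t,\vartheta)
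$$
is a $C^1$ involution of $\Rbb^3\setminus A$. It fixes $\p\GO\setminus A$ and exchanges $\GO\setminus A$ with $\GO^e\setminus A$. For $t>0$ the singular values of $D\Phi$ are $w$, $w$ and $wq$, where
$$
w=\frac{\cosh t+\nu_r\sinh t}{\cosh t-\nu_r\sinh t},\qquad q=\frac{\cosh t-k\sinh t}{\cosh t+k\sinh t}.
$$
By \eqref{knu}, $1/w\le q\le w$. Therefore
$$
|\det D\Phi|=w^3q\ge w^2\max\{1,q^2\}=\|D\Phi\|^2 .
$$

Let $u\in C_c^\infty(\Rbb^3\setminus A)$. Then $u\circ\Phi$ belongs to $C_c^1(\Rbb^3\setminus A)$ and has the same trace on $\p\GO$ as $u$. As in \eqref{change}, we obtain $E_i(u|_{\p\GO})\le\int_{\GO^e}|\nabla u|^2$. A line in $\Rbb^3$ has zero capacity, so such functions $u$ are dense in $\Dcal$. Thus $E_i\le E_e$, and the theorem follows from \eqref{specbound}. \qed

\section{Proof of Theorem \ref{thm:thin}}\label{sec:6}

\subsection{Domains converging to a cylinder}

Write $x=(x',x_3)$, and let $\chi_E$ denote the characteristic function of a set $E$. For spheroids, part (a) of the following lemma was proved in \cite{AKLM} by estimating the kernel of the NP operator.

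\begin{lemma}\label{lem:cyl}
Let $D\subset\Rbb^2$ be a smooth bounded convex domain. Let $\GO_j\subset\Rbb^3$ be bounded Lipschitz domains such that $\chi_{\GO_j}\to\chi_{D\times\Rbb}$ in $L^1_{\rm loc}$.
\begin{itemize}
\item[{\rm (a)}] If $D$ is a disk, then $\dist(\lambda,\sigma(\Kcal_{\p\GO_j}))\to0$ uniformly for $\lambda\in[0,1/2]$.
\item[{\rm (b)}] If $D$ is not a disk, then $\dist(\lambda,\sigma(\Kcal_{\p\GO_j}))\to0$ for some $\lambda<0$ depending only on $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T_j$ and $T$ be the self-adjoint operators on $\Dcal$ defined by the quadratic forms $\int_{\GO_j}|\nabla u|^2$ and $\int_{D\times\Rbb}|\nabla u|^2$. Then $T_j\to T$ strongly, so $\dist(t,\sigma(T_j))\to0$ for every $t\in\sigma(T)$.

The space $\Dcal$ is the orthogonal sum of the functions vanishing in $\GO_j$, those vanishing in $\GO_j^e$, and the functions $u_f$. By \eqref{energy}, $T_j$ acts on these three subspaces as $0$, $I$ and $\frac12I-\Kcal_{\p\GO_j}$. Hence
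\beq\label{limit}
\dist\big(\tfrac12-t,\sigma(\Kcal_{\p\GO_j})\big)\to0\quad\text{for all }t\in\sigma(T)\cap(0,1).
\eeq

(a) We may assume that $D$ is the unit disk. Let $I_n,K_n$ be the modified Bessel functions. For $k>0$ set
$$
u(x')=\begin{cases}K_0(k)I_0(k|x'|),&|x'|<1,\\ I_0(k)K_0(k|x'|),&|x'|>1,\end{cases}\qquad t=kI_1(k)K_0(k).
$$
The Wronskian identity $I_0K_1+I_1K_0=1/k$ shows that $u\in H^1(\Rbb^2)$ solves
$$
\nabla\cdot((\chi_D-t)\nabla u)=k^2(\chi_D-t)u.
$$
Choose a real Schwartz function $g$ on $\Rbb$ with $\|g'\|_2=1$ whose frequencies lie within a small distance $\eta$ of $\pm k$. Let $V=u(x')g'(x_3)$. For $v\in C_c^\infty(\Rbb^3)$ we have
$$
\int(\chi_D-t)\nabla V\cdot\nabla v=\int(\chi_D-t)\,u\,(k^2g+g'')\,\p_3v .
$$
So $\|(T-t)V\|_\Dcal=O(\eta)$, while $\|V\|_\Dcal\ge\|\nabla u\|_2>0$. Thus $t\in\sigma(T)$. Now $kI_1(k)K_0(k)$ is continuous, and it tends to $0$ as $k\to0$ and to $1/2$ as $k\to\infty$. By \eqref{limit}, the convergence in (a) holds for every $\lambda\in(0,1/2)$. It is uniform on $[0,1/2]$ because distance functions are $1$-Lipschitz.

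(b) The disk is the only smooth bounded planar domain whose NP operator has finite rank \cite{Shapiro}, and the planar eigenvalues other than $1/2$ come in pairs $\pm\lambda$ \cite{KPS}. So $D$ has an NP eigenvalue $\lambda\in(-1/2,0)$. The single layer potential $u$ of a corresponding eigenfunction of $\Kcal_{\p D}^*$ is nonconstant and solves
$$
\nabla\cdot((\chi_D-t)\nabla u)=0,\qquad t=\tfrac12-\lambda .
$$
At infinity, $u=O(|x'|^{-1})$ and $\nabla u=O(|x'|^{-2})$. Given $\eta>0$, we can therefore cut $u$ off to obtain a compactly supported $\tilde u$ with $\|\nabla(u-\tilde u)\|_2\le\eta$. Then choose $g\in C_c^\infty(\Rbb)$ with $\|g\|_2=1$ and $\|g'\|_2\|\tilde u\|_2\le\eta$. The function $V=\tilde u(x')g(x_3)$ satisfies $\|(T-t)V\|_\Dcal\le2\eta$ and $\|V\|_\Dcal\ge\|\nabla u\|_2-\eta$. Thus $t\in\sigma(T)$, and (b) follows from \eqref{limit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}

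Let $D$ be the section of $\GO$ at height $z_0$. The translates $\GO_R-(0,0,Rz_0)$ converge locally to $D\times\Rbb$ as $R\to\infty$. So (ii) follows from Lemma \ref{lem:cyl} (b).

Suppose now that all sections are disks, so that
$$
\GO=\{x:|x'-c(x_3)|<r(x_3),\ z_-<x_3<z_+\}.
$$
The function $r$ is concave. We claim that $c$ and $f:=r^2$ are smooth on $[z_-,z_+]$, and that $f'(z_\pm)\ne0$. Only the end points need attention. Near its lowest point, $\p\GO$ is the graph of a smooth function $z_-+\gamma(x')$, where $\gamma$ has a nondegenerate minimum with value $0$. By the Morse lemma, $s\mapsto\int_{\{\gamma<s\}}\phi\,dx'$ is smooth up to $s=0$ for every smooth $\phi$. It vanishes at $s=0$, and for $\phi=1$ its derivative there is positive. Taking $\phi=1,x_1,x_2$ proves the claim at $z_-$. The argument at $z_+$ is the same.

Hence $\GO^*:=\{|x'|<r(x_3)\}$ is a smooth convex domain of revolution. On $\p\GO_R^*$ we have
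$$
\frac{\kappa_m}{\kappa_p}=\frac{-rr''}{R^2+r'^2}=\frac{r'^2-f''/2}{R^2+r'^2},
$$
which is at most $2$ if $R^2\ge\max(-f''/4)$. For such $R$, Theorem \ref{thm:rev} gives $\sigma(\Kcal_{\p\GO_R^*})\subset[0,1/2]$. Together with Lemma \ref{lem:cyl} (a), this proves (iii).

Finally, extend $c$ to a Lipschitz function on $\Rbb$. The shear $(x',x_3)\mapsto(x'+c(x_3/R),x_3)$ maps $\GO_R^*$ onto $\GO_R$ and changes Dirichlet integrals by a factor $1+O(1/R)$. Thus $E_e\ge(1-O(1/R))E_i$ on $\p\GO_R$. By \eqref{specbound}, $\sigma(\Kcal_{\p\GO_R})\subset[-C/R,1/2]$ with $C$ independent of $R$. Together with Lemma \ref{lem:cyl} (a), this proves (i). \qed

\begin{remark}\label{rem:caps}\rm
Let $\GO_j$ be circular cylinders of radius $1$, with lengths tending to infinity, which are closed by caps of revolution. Suppose that the boundaries are $C^2$, convex and satisfy \eqref{rev}. Then Theorem \ref{thm:rev} and Lemma \ref{lem:cyl} (a) give \eqref{fill}. Hemispherical caps give only a $C^{1,1}$ boundary. In that case $\GO_j$ is the unit neighborhood of a segment $\Sigma$, and we apply Remark \ref{rem:GHS} to $\rho=1-\dist(\cdot,\Sigma)^2$. The eigenvalues of $-D^2\rho$ are $(0,2,2)$ or $(2,2,2)$ almost everywhere, so \eqref{fill} holds again.
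\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, Pacific J. Math. 2 (1952), 271--280.

\bibitem{AW} L.V. Ahlfors and G. Weill, A uniqueness theorem for Beltrami equations, Proc. Amer. Math. Soc. 13 (1962), 975--978.

\bibitem{Ahner} J.F. Ahner, On the eigenvalues of the electrostatic integral operator. II, J. Math. Anal. Appl. 181 (1994), 328--334.

\bibitem{AA} J.F. Ahner and R.F. Arenstorf, On the eigenvalues of the electrostatic integral operator, J. Math. Anal. Appl. 117 (1986), 187--197.

\bibitem{AKLM} K. Ando, H. Kang, S. Lee and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin ellipsoids and flat domains, arXiv:2110.04716.

\bibitem{Andrews} B. Andrews, Noncollapsing in mean-convex mean curvature flow, Geom. Topol. 16 (2012), 1413--1418.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet Jr., $T$-coercivity for scalar interface problems between dielectrics and metamaterials, ESAIM Math. Model. Numer. Anal. 46 (2012), 1363--1387.

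\bibitem{CDO} M. Chuaqui, P. Duren and B. Osgood, Quasiconformal extensions to space of Weierstrass--Enneper lifts, J. Anal. Math. 135 (2018), 487--526.

\bibitem{Epstein} C.L. Epstein, The hyperbolic Gauss map and quasiconformal reflections, J. Reine Angew. Math. 372 (1986), 96--135.

\bibitem{GHS} M. Goffeng, J. Helsing and M. Sundqvist, Finding geometric criteria for negative eigenvalues of the Neumann--Poincar\'e operator, arXiv:2611.09739.

\bibitem{KPS} D. Khavinson, M. Putinar and H.S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{KP} R.S. Kulkarni and U. Pinkall, A canonical metric for M\"obius structures and its applications, Math. Z. 216 (1994), 89--129.

\bibitem{MR} Y. Miyanishi and G. Rozenblum, Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry, Algebra i Analiz 31 (2019), no. 2, 248--268.

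\bibitem{Nguyen} H.-M. Nguyen, Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients, J. Math. Pures Appl. 106 (2016), 342--374.

\bibitem{Shapiro} H.S. Shapiro, The Schwarz function and its generalization to higher dimensions, Wiley, New York, 1992.

\end{thebibliography}

\end{document}
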